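\documentclass[a4paper,12pt]{amsart}

\usepackage{amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\m}{\mathfrak m}
\newcommand{\OO}{\mathcal O}

\begin{document}

\title[Multiplicity of ideals is not a bi-Lipschitz invariant]{The multiplicity of an ideal is not a bi-Lipschitz invariant.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The order, the \L ojasiewicz exponent and the log canonical threshold of an ideal of finite colength in $\OO_{\C^n,0}$ are bi-Lipschitz invariants. We prove that, for $n\geq 4$, the Samuel multiplicity is not. It can change even under a homeomorphism which is tangent to the identity and whose Lipschitz constants tend to $1$ at the origin. As an application, the outer metric and the embedded topology of a complex algebraic germ together do not determine its ambient Lipschitz geometry.
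\end{abstract}

\maketitle

\section{Introduction}

Let $I=(h_1,\dots,h_k)$ be an ideal of finite colength in the ring $\OO_n$ of holomorphic germs at $0\in\C^n$, and put $|I|=|h_1|+\dots+|h_k|$. The classical theory of reductions and integral closure (\cite{NR}, \cite{LT}) shows that \emph{the Samuel multiplicity $e(I)$ depends only on the function $|I|$, up to bounded factors}. It is therefore natural to ask whether $e(I)$ is a metric invariant of this function.

Bivi\`a-Ausina and Fukui \cite{BF} call two ideals $I$ and $J$ bi-Lipschitz equivalent when a bi-Lipschitz change of coordinates transforms $|I|$ into $|J|$, up to bounded factors. They proved that such ideals have the same order, the same \L ojasiewicz exponent and the same log canonical threshold. The order is the first of Teissier's mixed multiplicities $e_1(I),\dots,e_n(I)=e(I)$. As far as we know, the following question has been open: \emph{do bi-Lipschitz equivalent ideals have the same multiplicity, and the same mixed multiplicities?}

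Much more is known about the multiplicity of analytic sets. It is not a bi-Lipschitz invariant in general \cite{BFSV}, but it is an ambient bi-Lipschitz invariant of hypersurfaces in $\C^4$ \cite{S4}. In every dimension it is preserved by homeomorphisms whose bi-Lipschitz constants are close enough to $1$ (Comte \cite{C}), and by homeomorphisms which, together with their inverses, are differentiable at the origin (Gau and Lipman \cite{GL}).

The main result of this note, Theorem \ref{main}, answers the question negatively for all $n\geq4$ and for all the numbers $e_4,\dots,e_n$. In $\C^4$ we obtain equivalent ideals of multiplicities $516$ and $520$. The homeomorphism is tangent to the identity and its Lipschitz constants tend to $1$, so neither the theorem of Comte nor that of Gau and Lipman extends to ideals. We do not decide the question for $e_2$ and $e_3$.

In the last section we apply this to sets. Birbrair and Gabrielov \cite{BG} found real surface germs which are equivalent for the outer metric and have the same embedded topology, but are not ambient bi-Lipschitz equivalent. In the complex case, Neumann and Pichon \cite{NP} showed that the outer metric does not determine the embedded topology. Theorem \ref{ambient} shows that the phenomenon of \cite{BG} also occurs for complex algebraic germs with an isolated singularity. Our examples are reducible, of dimension four in $\C^8$.

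The proof of the main result has two parts. Near a cone defined by a linear and a quadratic equation, we exchange the two normal directions. The rotation is spread over many scales, as in the familiar logarithmic spiral maps of small distortion (see \cite{J}, \cite{FH}). We then compute the multiplicities from a Newton polyhedron, adapting the usual calculation for monomial ideals. The formula involves the degrees of the two equations, and so it detects the exchange.

\section{Twisting around a quadric cone}

For non-negative functions $u,v$ we write $u\lesssim v$ if $u\leq Cv$ near the origin for some constant $C$, and $u\approx v$ if $u\lesssim v\lesssim u$. Fix $n\geq4$ and let
$$f=x_1,\qquad g=x_2^2+\dots+x_n^2,\qquad Z=\{f=g=0\}\subset\C^n.$$
On $\C^n\setminus\{0\}$ we consider the bounded functions
$$A(x)=\frac{|f(x)|}{|x|},\qquad B(x)=\frac{|g(x)|}{|x|^2}.$$

\begin{proposition}\label{twist}
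There are a germ of homeomorphism $\varphi\colon(\C^n,0)\to(\C^n,0)$ and a constant $C$ with the following properties:
\begin{enumerate}
\item[(a)] $|\varphi(x)|=|x|$ and $|\varphi(x)-x|\leq 2|x|^{3/2}$, and $\varphi(x)=x$ whenever ${\rm dist}(x,Z)>|x|^{3/2}$;
\item[(b)] for small $r>0$, both $\varphi$ and $\varphi^{-1}$ are Lipschitz on the ball $\{|x|\leq r\}$, with constant $1+C/|\log r|$;
\item[(c)] $(A^2+B^2+|x|B)\circ\varphi\approx A^2+B^2+|x|A$.
\end{enumerate}
\end{proposition}

\begin{proof}
The set $Z^*=Z\setminus\{0\}$ is a complex submanifold of codimension two. Its Hermitian normal space at $z$ has the orthonormal basis
$$\nu_1=(1,0,\dots,0),\qquad \nu_2(z)=\bar z/|z|.$$
On $\Omega=\{(z,w)\in Z^*\times\C^2 : |w|<|z|\}$ define
$$\Theta(z,w)=z+w_1\nu_1+w_2\nu_2(z).$$
Since $z_1=0$ and $g(z)=g(\bar z)=0$, the point $x=\Theta(z,w)$ satisfies
\begin{equation}\label{coordinates}
|x|^2=|z|^2+|w|^2,\qquad f(x)=w_1,\qquad g(x)=2|z|w_2.
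\end{equation}
As $|w_2|<|z|$, these equations determine $|z|$ and $w$ from $x$. The real linear map $v\mapsto v+(w_2/|z|)\bar v$ is injective, so $z$ is determined too. Thus $\Theta$ is injective. For $v\in T_zZ^*$ and $u\in\C^2$ we have
$$d\Theta(v,u)=\bigl(v+u_1\nu_1+u_2\nu_2(z)\bigr)+w_2\,d\nu_2(v),\qquad |d\nu_2(v)|\leq\frac{|v|}{|z|}.$$
Hence $d\Theta$ differs from a linear isometry by a map of norm at most $|w|/|z|<1$. It follows that $\Theta$ is a diffeomorphism onto an open real cone $U$ containing $Z^*$.

We work in the ball $\{|x|<1/4\}$. Choose a smooth function $\chi\colon\R\to[0,\pi/2]$ which equals $0$ on $(-\infty,3/2]$ and $\pi/2$ on $[2,\infty)$. Put
$$\theta(z,w)=\chi\left(\frac{\log|w|}{\log|z|}\right),\qquad
R_\theta=\begin{pmatrix}\cos\theta&-\sin\theta\\ \sin\theta&\cos\theta\end{pmatrix}\in {\rm U}(2),$$
with $\theta(z,0)=\pi/2$. The function $\theta$ is smooth. It vanishes for $|w|\geq|z|^{3/2}$ and equals $\pi/2$ for $|w|\leq|z|^2$. Define
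$$\varphi(\Theta(z,w))=\Theta\bigl(z,R_{\theta(z,w)}w\bigr),$$
and let $\varphi$ be the identity outside $U$. The horn $\{|w|\leq|z|^{3/2}\}$ is closed in the punctured ball, so $\varphi$ is smooth away from $0$. It preserves $z$ and $|w|$, so its inverse is obtained by replacing $\theta$ with $-\theta$. Property (a) is now clear, and it implies continuity at $0$.

Where $d\theta\neq0$, the quotient $\log|w|/\log|z|$ lies between $3/2$ and $2$. Therefore
$$|w|\,|d\theta(v,u)|\leq\frac{\sup|\chi'|}{|\log|z||}\left(|u|+2\frac{|w|}{|z|}|v|\right).$$
So the differential of $(z,w)\mapsto(z,R_{\pm\theta}w)$ differs from an isometry by $O(1/|\log|x||)$. On the horn, $d\Theta$ differs from an isometry by at most $|x|^{1/2}$. Consequently $\|d\varphi^{\pm1}(x)\|\leq1+C/|\log|x||$ for $x\neq0$, and integration along segments gives (b).

It remains to prove (c). The complement of $U$ in the unit sphere is compact and does not meet $Z$. Hence, outside $U$, both sides of (c) are comparable to $1$. In $U$ we have $|z|\approx|x|$, and (\ref{coordinates}) gives
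\begin{align*}
|x|^2(A^2+B^2+|x|A)&\approx|w|^2+|z|^2|w_1|,\\
|x|^2(A^2+B^2+|x|B)&\approx|w|^2+|z|^2|w_2|.
\end{align*}
If $|w|\geq|z|^2$, both expressions are comparable to $|w|^2$, which $\varphi$ preserves. If $|w|\leq|z|^2$, then $\varphi$ sends $(w_1,w_2)$ to $(-w_2,w_1)$ and exchanges the two right-hand sides.
\end{proof}

\section{Main result}

Let $\m$ be the maximal ideal of $\OO_n$ and let $I\subset\m$ be an ideal of finite colength. Its Samuel multiplicity is
$$e(I)=\lim_{k\to\infty}\frac{n!}{k^n}\dim_\C\OO_n/I^k.$$
For $1\leq i\leq n$, the mixed multiplicity $e_i(I)$ is the multiplicity of the restriction of $I$ to a general $i$-dimensional linear subspace (see \cite{T}).

\begin{definition}{\rm
Two ideals $I,J\subset\OO_n$ are \emph{bi-Lipschitz equivalent} if $|J|\circ\varphi\approx|I|$ for some germ of bi-Lipschitz homeomorphism $\varphi\colon(\C^n,0)\to(\C^n,0)$. This does not depend on the choice of generators.}
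\end{definition}

\begin{theorem}\label{main}
Let $n\geq4$, $f=x_1$ and $g=x_2^2+\dots+x_n^2$. The ideals
\begin{align*}
I&=f^2\m^2+fg\,\m+(g^2)+f\m^4+\m^7,\\
J&=f^2\m^2+fg\,\m+(g^2)+g\,\m^3+\m^7
\end{align*}
are bi-Lipschitz equivalent, by a homeomorphism with properties {\rm (a)} and {\rm (b)} of Proposition \ref{twist}. However,
$$e_i(I)<e_i(J)\qquad\mbox{for } 4\leq i\leq n.$$
In particular $e(I)\neq e(J)$. For $n=4$ we have $e(I)=516$ and $e(J)=520$.
\end{theorem}

\begin{proof}
Since $2AB\leq A^2+B^2$, the generators give
\begin{align*}
|I|&\approx|x|^4\,(A^2+B^2+|x|A+|x|^3),\\
|J|&\approx|x|^4\,(A^2+B^2+|x|B+|x|^3).
\end{align*}
By (a) and (c), the map $\varphi$ of Proposition \ref{twist} satisfies $|J|\circ\varphi\approx|I|$.

The multiplicities will be computed with the next lemma. We write $\N=\{0,1,2,\dots\}$ and $t_+=\max\{t,0\}$.

\begin{lemma}\label{formula}
Let $i\geq4$, and let $f,g$ be forms of degrees $1$ and $2$ which are a regular sequence in $R=\C[y_1,\dots,y_i]$. Let $S\subset\N^3\setminus\{0\}$ be a finite set of triples $(a,b,c)$ with $c\geq a+2b$, one of which has $a=b=0$. Put
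$$\mathfrak a=\sum_{(a,b,c)\in S}f^ag^b\,(y_1,\dots,y_i)^{c-a-2b},\qquad \Pi={\rm conv}(S)+\R_{\geq0}^3,$$
and $\psi(a,b)=\min\{c:(a,b,c)\in\Pi\}$. Then
$$e(\mathfrak a)=2i(i-1)\int_0^\infty\!\!\int_0^\infty\bigl(\psi(a,b)-a-2b\bigr)_+^{\,i-2}\,da\,db.$$
\end{lemma}

\begin{proof}[Proof of the Lemma]
Choose a graded subspace $V=\bigoplus V_t$ of $R$ which maps isomorphically onto $R/(f,g)$, and put $V_t=0$ for $t<0$. Its Hilbert series is $(1+T)/(1-T)^{i-2}$, so, as $t\to\infty$,
\begin{equation}\label{hilbert}
\dim V_t=\frac{2\,t^{i-3}}{(i-3)!}+O(t^{i-4}).
\end{equation}
As $f,g$ is a homogeneous regular sequence, multiplication $\C[f,g]\otimes V\to R$ is an isomorphism. In other words,
$$R=\bigoplus_{p\in\N^3}R_p,\qquad R_{(a,b,c)}=f^ag^b\,V_{c-a-2b}.$$

Let $p=(a,b,c)$ with $c\geq a+2b$. The ideal $f^ag^b(y_1,\dots,y_i)^{c-a-2b}$ consists of the multiples of $f^ag^b$ of order at least $c$. Thus it is the sum of the $R_q$ with $q\in p+\N^3$. The product of the ideals attached in this way to $p$ and $p'$ is the ideal attached to $p+p'$. Hence $\mathfrak a^k$ is the sum of the $R_q$ with $q\in S_k+\N^3$, where $S_k$ is the set of sums of $k$ elements of $S$.

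Clearly $S_k+\N^3\subset k\Pi$. Conversely, let $\ell$ be the number of elements of $S$ and let $q$ be a lattice point of $(k+\ell)\Pi$. Then $q\geq\sum_{p\in S}\lambda_p\,p$ in each coordinate, for some $\lambda_p\geq0$ with sum $k+\ell$. The integer parts of the $\lambda_p$ have sum at least $k$, so $q\in S_k+\N^3$. We obtain
$$L(k)\leq\dim R/\mathfrak a^k\leq L(k+\ell),\qquad\mbox{where } L(k)=\sum_{q\in\N^3\setminus k\Pi}\dim R_q.$$
The region $\{a,b\geq0,\ a+2b\leq c<\psi(a,b)\}$ is bounded, because $\psi\leq\psi(0,0)$. By (\ref{hilbert}) and the convergence of Riemann sums, $L(k)/k^i$ tends to the integral of $2(c-a-2b)^{i-3}/(i-3)!$ over this region. Integrating in $c$ and multiplying by $i!$ gives the formula.
\end{proof}

Fix $i$ with $4\leq i\leq n$. The restrictions of $f$ and $g$ to a general $i$-dimensional subspace are a regular sequence. So Lemma \ref{formula} computes $e_i(I)$, with
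$$S=\{(0,0,7),\ (1,0,5),\ (2,0,4),\ (1,1,4),\ (0,2,4)\}.$$
Let $\Delta_1$ be the triangle with vertices $(0,0),(1,0),(0,2)$, and $\Delta_2$ the triangle with vertices $(1,0),(2,0),(0,2)$. Both have area $1$. We have
$$\psi(a,b)=\left\{\begin{array}{ll}
7-2a-\frac32b&\mbox{on }\Delta_1,\\[2pt]
6-a-b&\mbox{on }\Delta_2,\\[2pt]
4&\mbox{if } a+b\geq2.
\end{array}\right.$$
Indeed, each of these three affine functions is non-increasing in $a$ and $b$ and is at most $c$ at every point of $S$, so it is a lower bound for $\psi$. Its graph over the indicated region lies in $\Pi$, which gives equality there.

The set of triples for $J$ is obtained from $S$ by exchanging $a$ and $b$. After exchanging the variables of integration we get, with the same function $\psi$,
\begin{align*}
e_i(I)&=2i(i-1)\iint(\psi-a-2b)_+^{\,i-2}\,da\,db,\\
e_i(J)&=2i(i-1)\iint(\psi-2a-b)_+^{\,i-2}\,da\,db.
\end{align*}

Let $h_j$ be the complete homogeneous symmetric polynomial of degree $j$. If an affine function $u$ takes the values $u_0,u_1,u_2$ at the vertices of a triangle $\Delta$, then integration in barycentric coordinates gives
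$$i(i-1)\int_\Delta u^{i-2}=2\,{\rm area}(\Delta)\,h_{i-2}(u_0,u_1,u_2).$$
In the region $a+b\geq2$, each of our two integrands is supported on a triangle of area $2$. Its vertices are $(2,0),(4,0),(0,2)$ for $I$, and $(0,2),(0,4),(2,0)$ for $J$. The values at the vertices are as follows:
$$\begin{array}{c|ccc}
&\Delta_1&\Delta_2&\mbox{third triangle}\\ \hline
\psi-a-2b&(7,4,0)&(4,2,0)&(2,0,0)\\
\psi-2a-b&(7,3,2)&(3,0,2)&(2,0,0)
\end{array}$$
Therefore
\begin{align*}
e_i(I)&=4h_{i-2}(7,4)+4h_{i-2}(4,2)+2^{i+1},\\
e_i(J)&=4h_{i-2}(7,3,2)+4h_{i-2}(3,2)+2^{i+1}.
\end{align*}
For $i=4$ these numbers are $372+112+32=516$ and $412+76+32=520$.

In general we use $\sum_jh_j(u_0,\dots,u_r)T^j=\prod_s(1-u_sT)^{-1}$. It shows that $\frac14(e_i(J)-e_i(I))$ is the coefficient of $T^{i-2}$ in
$$\frac{(2-7T)(1-4T)-(2-9T)(1-3T)}{(1-2T)(1-3T)(1-4T)(1-7T)}.$$
The numerator equals $T^2$. Hence
$$e_i(J)-e_i(I)=4\,h_{i-4}(2,3,4,7)>0,$$
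which finishes the proof.
\end{proof}

\section{Outer and ambient equivalence}

Two germs $X,X'\subset(\C^N,0)$ are \emph{outer bi-Lipschitz equivalent} if there is a homeomorphism $(X,0)\to(X',0)$ which is bi-Lipschitz for the Euclidean distance. They are \emph{ambient topologically} (respectively, \emph{ambient bi-Lipschitz}) \emph{equivalent} if a homeomorphism (respectively, a bi-Lipschitz homeomorphism) of $(\C^N,0)$ maps $X$ onto $X'$.

Take $n=4$ in Theorem \ref{main}. Four general linear combinations of the generators of $I$ generate a reduction of $I$, that is, a subideal with the same integral closure and hence the same multiplicity (\cite{NR}, \cite{LT}). The same holds for $J$. We obtain polynomial map germs $F,G\colon(\C^4,0)\to(\C^4,0)$, of local degrees $516$ and $520$, with $|F|\approx|I|$ and $|G|\approx|J|$. In particular
\begin{equation}\label{FG}
|G\circ\varphi|\approx|F|,\qquad |F(x)|+|G(x)|\lesssim|x|^4.
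\end{equation}
In $\C^8$, with coordinates $(x,y)\in\C^4\times\C^4$, let
$$P=\{y=0\},\qquad\Gamma_F=\{y=F(x)\},\qquad\Gamma_G=\{y=G(x)\}.$$

\begin{proposition}\label{pairs}
The germs $P\cup\Gamma_F$ and $P\cup\Gamma_G$ are outer bi-Lipschitz equivalent. The intersection multiplicities of their two components are $516$ and $520$, and the germs are not ambient topologically equivalent.
\end{proposition}

\begin{proof}
Define
$$\Phi(x,0)=(\varphi(x),0),\qquad\Phi(x,F(x))=(\varphi(x),G(\varphi(x))).$$
This map is bi-Lipschitz on each component. The distance from $(x,0)$ to $(x',F(x'))$ is comparable to $|x-x'|+|F(x')|$, and similarly for $G$. So $\Phi$ is bi-Lipschitz, by (\ref{FG}).

The intersection multiplicity of $P$ and $\Gamma_F$ is the local degree of $F$. In small conical neighborhoods of $0$, the groups $H_7(\Gamma_F\setminus\{0\})$ and $H_7(\C^8\setminus P)$ are infinite cyclic, and this degree is the index of the image of the first group in the second. The index is the same if the roles of the two components are exchanged, and it is preserved by ambient homeomorphisms. The same applies to $G$.
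\end{proof}

\begin{theorem}\label{ambient}
There are complex algebraic germs $X,X'\subset(\C^8,0)$ which are outer bi-Lipschitz equivalent and ambient topologically equivalent, but not ambient bi-Lipschitz equivalent. Each of them is a union of five smooth germs of dimension four, any two of which meet only at the origin.
\end{theorem}

\begin{proof}
Let $\sigma(x,y)=(y,x)$. Let $M$ be the smooth algebraic germ parametrized by $s\mapsto(\xi(s),\eta(s))$, $s\in\C^4$, where
$$\xi(s)=(s_1,s_2,\lambda s_3^4,s_4),\qquad\eta(s)=(s_1^2,s_2^2,s_3,s_4)$$
and $\lambda>0$. For small $s$ we have $|s|^2\lesssim|\eta|\leq|s|$ and $|\xi|\geq\lambda|s|^4/16$. By (\ref{FG}), we can fix $\lambda$ so large that, near $s=0$,
\begin{equation}\label{small}
|E(\xi)|\leq\tfrac12|\eta|\quad\mbox{and}\quad|E(\eta)|\leq\tfrac12|\xi|\qquad\mbox{for } E\in\{0,F,G\}.
\end{equation}
Put
$$Y=(P\cup\Gamma_F)\cup\sigma(P\cup\Gamma_G),\qquad X=Y\cup M,\qquad X'=Y\cup\sigma M.$$

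We begin with the topology. Both $\xi$ and $\eta$ have local degree $4$. By (\ref{small}), so do $\eta-E(\xi)$ and $\xi-E(\eta)$. Thus each of $M$ and $\sigma M$ meets each component of $Y$ only at $0$, with intersection multiplicity $4$. The links of $X$ and $X'$ consist of five disjoint smooth $7$-spheres in $S^{15}$. Their linking numbers are the intersection multiplicities, so they are the same for $X$ and $X'$. We use the following case of Haefliger's classification of links.

\begin{lemma}[Theorem of Haefliger \cite{H}]
Two smooth embeddings of a finite disjoint union of oriented $7$-spheres in $S^{15}$ are isotopic if their corresponding pairwise linking numbers are equal.
\end{lemma}

By isotopy extension and the local conic structure of algebraic sets, $X$ and $X'$ are ambient topologically equivalent.

Next we construct an outer equivalence $\Psi\colon X\to X'$. With $\Phi$ as in Proposition \ref{pairs}, let $\Psi$ be $\sigma\circ\Phi$ on $P\cup\Gamma_F$, be $\Phi^{-1}\circ\sigma$ on $\sigma(P\cup\Gamma_G)$, and be $\sigma$ on $M$. It is bi-Lipschitz on each of these three sets. The first two are tangent to the orthogonal spaces $P$ and $\sigma P$. So $|p-q|\approx|p|+|q|$ for $p$ in the first and $q$ in the second, and $\Psi$ is bi-Lipschitz on $Y$.

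To compare distances between $Y$ and $M$, note that if a linear subspace $L\subset\C^4$ meets $Z$ only at $0$, then
$$|\varphi^{\pm1}(x)-x|\lesssim{\rm dist}(x,L).$$
Indeed, by Proposition \ref{twist}(a), ${\rm dist}(x,L)\approx|x|$ at the points moved by $\varphi$. Taking for $L$ the plane $\{x_3=x_4=0\}$, and then the third coordinate axis, we get
\begin{equation}\label{marker}
|\varphi(\xi)-\xi|\lesssim|\eta|,\qquad|\varphi^{-1}(\eta)-\eta|\lesssim|\xi|.
\end{equation}
Let $q=(\xi,\eta)\in M$ and $p=(x,y)\in Y$. We use (\ref{small}), (\ref{marker}) and the fact that $F$ and $G$ are Lipschitz. If $p\in P\cup\Gamma_F$, then
$$|\Psi(p)-\Psi(q)|\approx|\varphi(x)-\xi|+|\eta|\approx|x-\xi|+|\eta|\approx|p-q|.$$
If $p\in\sigma(P\cup\Gamma_G)$, then
$$|\Psi(p)-\Psi(q)|\approx|\varphi^{-1}(y)-\eta|+|\xi|\approx|y-\eta|+|\xi|\approx|p-q|.$$
Hence $\Psi$ is bi-Lipschitz.

Finally, suppose that a bi-Lipschitz homeomorphism $H$ of $(\C^8,0)$ maps $X$ onto $X'$. The irreducible components of $X$ are the closures of the connected components of $X\setminus\{0\}$, and likewise for $X'$, so $H$ maps components to components. We pass to tangent cones as in \cite{S}. By the Arzel\`a--Ascoli theorem, the maps $v\mapsto H(tv)/t$ and their inverses converge along some sequence $t\to0^+$. The limit is a homeomorphism of $\C^8$ which sends the tangent space of each component of $X$ onto the tangent space of its image.

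The tangent spaces of the components of $X$ are $P$ (twice), $\sigma P$ (twice) and
$$T_0M=\{x_3=y_1=y_2=0,\ x_4=y_4\}.$$
For $X'$ the last space is replaced by $\sigma T_0M$. It follows that $H(M)=\sigma M$. Now $T_0M$ meets $P$ in dimension two and $\sigma P$ in dimension one, while for $\sigma T_0M$ these dimensions are exchanged. Therefore $H$ maps $P\cup\Gamma_F$ onto $\sigma(P\cup\Gamma_G)$. This contradicts Proposition \ref{pairs}.
\end{proof}

\end{document}
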